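\documentclass{article}
\usepackage{latexsym}
\usepackage{amssymb}
\begin{document}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathfrak{F}}
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}
\title{Morasses, Cohen Reals and an $\omega_2$-Suslin Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Irrgang's theorem that, if there is a simplified $(\omega_1,1)$-morass, then some ccc forcing adds an $\omega_2$-Suslin tree. It suffices to add $\omega_1$ Cohen reals, so no forcing has to be constructed and no chain condition has to be proved. In an independent section, we reduce Irrgang's chain condition theorem for FS systems to the classical one for finite support iterations.
\end{abstract}

\section{Introduction}

Can a ccc forcing add an $\omega_2$-Suslin tree? Tennenbaum's forcing with finite trees \cite{Ten} adds an $\omega_1$-Suslin tree, but on $\omega_2$ it is no longer ccc. Todorcevic obtained the consistency of a positive answer by his method of $\rho$-functions (\cite{Tod}, theorem 7.5.1). Irrgang \cite{Irr1} proved that the answer is positive whenever there is a simplified $(\omega_1,1)$-morass. He develops a theory of finite support (FS) systems along morasses, shows that they preserve chain conditions, and arranges a suborder of Tennenbaum's forcing as such a system. In \cite{Irr2}, building on that proof, he reduces the size of the forcing to $\omega_1$.

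We prove both results with the forcing that adds $\omega_1$ Cohen reals. The idea is to construct the tree itself along the morass, in the generic extension. Each successor step joins two copies of a countable tree, and one natural number says how they are joined. Two points with a common origin in the morass can be made comparable, or incomparable, by fixing finitely many of these numbers, all at levels from the origin upwards. A Cohen condition can do that. The proof takes up sections 2--4. It uses only the morass axioms and the basic properties of Cohen forcing. FS systems, reductions, supports and the tree associated with a morass do not occur in it.

Several ingredients come from earlier work. Our way of joining two trees is a variant, for infinite trees, of Tennenbaum's amalgamation of finite conditions. Lemma 4.1 and the counting argument after it are the counterparts of lemmas 5.2 and 5.3 and of the last step in \cite{Irr1}. Suslin trees were obtained from morasses by Shelah and Stanley \cite{ShSt} and by Velleman \cite{Vel2}, and the scheme of amalgamating along a morass with guessed or generic choices goes back to that work. Pairs that arise from a common origin by finitely many splittings also appear in connection with complete amalgamation systems; see Miyamoto \cite{Miy}. What we add is the observation that, for Irrgang's theorem, all the choices can be left to the usual Cohen forcing with finite conditions.

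The result is thus an analogue of Shelah's theorem that a Cohen real adds an $\omega_1$-Suslin tree \cite{She}. By a theorem of Rinot (\cite{Rin}, theorem A), $\omega_1$ Cohen reals also add an $\omega_2$-Suslin tree if $\Box(\omega_2)$ and $2^{\omega_1}=\omega_2$ hold. We make no assumption on cardinal arithmetic.

Although we do not need it, the general chain condition theorem of \cite{Irr1} also has a short proof, which is given in section 5. It shows that a FS system is equivalent to an ordinary FS iteration. This answers the question in \cite{Irr1} whether its generic extensions can be obtained in successive steps.

\section{Morasses}

Let $\kappa>\omega$ be regular. Before section 5 we only need $\kappa=\omega_1$. We use Velleman's simplified morasses \cite{Vel1}, with the same axioms as in \cite{Irr1}. A simplified $(\kappa,1)$-morass consists of ordinals $\theta_\alpha$ for $\alpha\leq\kappa$ and sets $\F_{\alpha\beta}$ of strictly increasing maps $\theta_\alpha\rightarrow\theta_\beta$ for $\alpha<\beta\leq\kappa$, subject to the following.

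(P0) $\theta_0=1$, $\theta_\kappa=\kappa^+$, and $0<\theta_\alpha<\kappa$ for $\alpha<\kappa$.

(P1) $\F_{\alpha\beta}$ has fewer than $\kappa$ elements if $\beta<\kappa$.

(P2) For $\alpha<\gamma<\beta$, the elements of $\F_{\alpha\beta}$ are exactly the maps $h\circ g$ with $g\in\F_{\alpha\gamma}$ and $h\in\F_{\gamma\beta}$.

(P3) $\F_{\alpha,\alpha+1}$ consists of the identity on $\theta_\alpha$ and one further map $f_\alpha$. There is a $\delta_\alpha<\theta_\alpha$ such that $f_\alpha$ is the identity below $\delta_\alpha$ and $f_\alpha(\delta_\alpha)\geq\theta_\alpha$.

(P4) Let $\beta$ be a limit, $\alpha_i<\beta$ and $g_i\in\F_{\alpha_i\beta}$ for $i=1,2$. Then there are $\gamma$ with $\alpha_1,\alpha_2<\gamma<\beta$, $h\in\F_{\gamma\beta}$ and $g_i'\in\F_{\alpha_i\gamma}$ such that $g_i=h\circ g_i'$ for $i=1,2$.

(P5) For $\beta>0$, every element of $\theta_\beta$ is a value of some $f\in\F_{\alpha\beta}$ with $\alpha<\beta$.

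We also set $\F_{\alpha\alpha}=\{id\upharpoonright\theta_\alpha\}$. Then (P2) holds for $\alpha\leq\gamma\leq\beta$.

\medskip
{\bf Lemma 2.1}

(a) $\theta_{\alpha+1}$ is the disjoint union of $\theta_\alpha$ and $\{f_\alpha(x)\mid\delta_\alpha\leq x<\theta_\alpha\}$.

(b) Let $\beta\leq\kappa$ be a limit and $a\subseteq\theta_\beta$ finite. Then for all sufficiently large $\alpha<\beta$ there is an $f\in\F_{\alpha\beta}$ with $a\subseteq rng(f)$.

{\bf Proof:} (a) By (P5) and (P2), the ranges of the two maps in (P3) cover $\theta_{\alpha+1}$.

(b) (P5) and finitely many applications of (P4) give one such $\alpha$. By (P2), all larger $\alpha<\beta$ work too. $\Box$

\section{Trees Along Morasses}

Let $\leq_T$ be a binary relation on an ordinal $\theta$, and write $b(x)=\{y\mid y\leq_T x\}$. We call $\leq_T$ a tree on $\theta$ if for all $x<\theta$:

(T1) $x$ is the largest ordinal in $b(x)$.

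(T2) If $y\in b(x)$, then $b(y)=b(x)\cap(y+1)$.

Such a relation is a partial order which agrees with the ordinal order on every $b(x)$, so it is a tree in the usual sense. Note that (T1) and (T2) can be checked on subsets of $\theta$ with at most three elements.

Fix a simplified $(\omega_1,1)$-morass and injections $k_\alpha:\theta_\alpha\rightarrow\omega\setminus\{0\}$ for $\alpha<\omega_1$. Given a function $c:\omega_1\rightarrow\omega$, we define relations $\leq_\beta$ on $\theta_\beta$ by recursion on $\beta\leq\omega_1$. Write $b_\beta(x)=\{y\mid y\leq_\beta x\}$.

{\it Base Case}: $\beta=0$

Set $b_0(0)=\{0\}$.

{\it Successor Case}: $\beta=\alpha+1$

The number $c(\alpha)$ selects a set $B_\alpha$. If $c(\alpha)=k_\alpha(w)$, let $B_\alpha=b_\alpha(w)$. If $c(\alpha)\notin rng(k_\alpha)$, let $B_\alpha=\emptyset$. For $\delta_\alpha\leq x<\theta_\alpha$ set
$$L_\alpha(x)=\left\{\begin{array}{ll}
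B_\alpha & \mbox{if } B_\alpha\cap\delta_\alpha=b_\alpha(x)\cap\delta_\alpha,\\
b_\alpha(x)\cap\delta_\alpha & \mbox{otherwise.}
\end{array}\right.$$
Using lemma 2.1 (a), define
$$\begin{array}{rcll}
b_\beta(x)&=&b_\alpha(x) & \mbox{for } x<\theta_\alpha,\\
b_\beta(f_\alpha(x))&=&L_\alpha(x)\cup f_\alpha[b_\alpha(x)\setminus\delta_\alpha] & \mbox{for } \delta_\alpha\leq x<\theta_\alpha.
\end{array}$$
In words, we take two copies of $\leq_\alpha$ that share the points below $\delta_\alpha$. A new point is then placed above $B_\alpha$ if its predecessors in the shared part are exactly the elements of $B_\alpha\cap\delta_\alpha$.

{\it Limit Case}: $\beta\in Lim$

Let $\leq_\beta$ consist of all pairs $\langle f(x),f(y)\rangle$ with $\alpha<\beta$, $f\in\F_{\alpha\beta}$ and $x\leq_\alpha y$.

\medskip
{\bf Lemma 3.1}

For all $\beta\leq\omega_1$, $\leq_\beta$ is a tree on $\theta_\beta$. Moreover, every $f\in\F_{\alpha\beta}$ is an embedding, that is, $x\leq_\alpha y$ iff $f(x)\leq_\beta f(y)$.

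{\bf Proof} by induction on $\beta$: The case $\beta=0$ is trivial.

Let $\beta=\alpha+1$. (T1) is clear, and (T2) has to be checked only at the new points $f_\alpha(x)$, where $x\geq\delta_\alpha$. Let $y\in b_\beta(f_\alpha(x))$. If $y\in L_\alpha(x)$, then $b_\beta(y)=L_\alpha(x)\cap(y+1)$, because $L_\alpha(x)$ is an initial segment of some $b_\alpha(w)$. Otherwise $y=f_\alpha(z)$ with $z\in b_\alpha(x)\setminus\delta_\alpha$. Then $b_\alpha(z)=b_\alpha(x)\cap(z+1)$, and so $L_\alpha(z)=L_\alpha(x)$. In both cases $b_\beta(y)=b_\beta(f_\alpha(x))\cap(y+1)$.

The identity on $\theta_\alpha$ is an embedding by definition. For $f_\alpha$ we need
$$f_\alpha^{-1}[b_\beta(f_\alpha(x))]=b_\alpha(x).$$
This is trivial for $x<\delta_\alpha$. For $x\geq\delta_\alpha$ it holds because $L_\alpha(x)\subseteq\theta_\alpha$ and $L_\alpha(x)\cap\delta_\alpha=b_\alpha(x)\cap\delta_\alpha$. The maps from lower levels are embeddings by (P2).

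Let $\beta$ be a limit. Suppose that $g_1(x_1)=g_2(x_2)$ and $g_1(y_1)=g_2(y_2)$, where $g_i\in\F_{\alpha_i\beta}$ and $\alpha_i<\beta$. Write $g_i=h\circ g_i'$ as in (P4). As $h$ is injective, $g_1'(x_1)=g_2'(x_2)$ and $g_1'(y_1)=g_2'(y_2)$. So $x_1\leq_{\alpha_1}y_1$ iff $x_2\leq_{\alpha_2}y_2$ by the induction hypothesis. This shows that all maps into $\theta_\beta$ are embeddings. By lemma 2.1 (b), any three points of $\theta_\beta$ lie in the range of one map from a lower level, so (T1) and (T2) hold. $\Box$

\section{Cohen Forcing Adds An $\omega_2$-Suslin Tree}

Let $\C$ be the set of finite partial functions from $\omega_1$ to $\omega$, ordered by reverse inclusion. This is the forcing that adds $\omega_1$ Cohen reals. It has size $\omega_1$ and satisfies ccc, so it preserves cardinals and our morass remains a morass. From now on, $\leq_\beta$ is the tree defined in the extension from the generic function $c:\omega_1\rightarrow\omega$. The morass and the maps $k_\alpha$ belong to the ground model.

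\medskip
{\bf Lemma 4.1}

Let $\alpha\leq\beta\leq\omega_1$, $\nu<\theta_\alpha$ and $f,g\in\F_{\alpha\beta}$. Set $x=f(\nu)$ and $y=g(\nu)$.

(a) Some $q\in\C$ with $dom(q)\subseteq[\alpha,\beta)$ forces that $x$ and $y$ are comparable in $\leq_\beta$.

(b) If $x\neq y$, then some $r\in\C$ with $dom(r)\subseteq[\alpha,\beta)$ forces that $x$ and $y$ are incomparable in $\leq_\beta$.

{\bf Proof} by induction on $\beta$: If $x=y$, take $q=\emptyset$. So assume $x\neq y$, and hence $\alpha<\beta$.

{\it Case 1}: There are $\gamma\in[\alpha,\beta)$, $h\in\F_{\gamma\beta}$ and $f',g'\in\F_{\alpha\gamma}$ such that $x=h(f'(\nu))$ and $y=h(g'(\nu))$.

Since $h$ is an embedding, the conditions given by the induction hypothesis for $f'(\nu)$ and $g'(\nu)$ work for $x$ and $y$.

{\it Case 2}: Otherwise.

By (P4), $\beta$ is not a limit. Let $\beta=\gamma+1$. By (P2), $x=h_1(\bar x)$ and $y=h_2(\bar y)$, where $h_1,h_2\in\{id,f_\gamma\}$, $\bar x=f'(\nu)$ and $\bar y=g'(\nu)$ for some $f',g'\in\F_{\alpha\gamma}$. The maps $id$ and $f_\gamma$ agree below $\delta_\gamma$. As case 1 fails, it follows that $h_1\neq h_2$ and $\bar x,\bar y\geq\delta_\gamma$. By symmetry we may assume $x=\bar x$ and $y=f_\gamma(\bar y)$. Then $x<\theta_\gamma\leq y$, so $x$ and $y$ are comparable iff $x\in L_\gamma(\bar y)$.

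For (a), the induction hypothesis gives a $q'$ with $dom(q')\subseteq[\alpha,\gamma)$ which forces that $x$ and $\bar y$ are comparable in $\leq_\gamma$. Since $x,\bar y\geq\delta_\gamma$, by (T2) it forces $b_\gamma(x)\cap\delta_\gamma=b_\gamma(\bar y)\cap\delta_\gamma$. Hence $q=q'\cup\{\langle\gamma,k_\gamma(x)\rangle\}$ forces $L_\gamma(\bar y)=B_\gamma=b_\gamma(x)$, and this set contains $x$.

For (b), let $r=\{\langle\gamma,0\rangle\}$. It forces $B_\gamma=\emptyset$, hence $L_\gamma(\bar y)\subseteq\delta_\gamma$ and $x\notin L_\gamma(\bar y)$. $\Box$

\medskip
{\bf Theorem 4.2}

Assume that a simplified $(\omega_1,1)$-morass exists. Then the ccc forcing $\C$ adds an $\omega_2$-Suslin tree.

{\bf Proof:} We show that the tree $\langle\omega_2,\leq_{\omega_1}\rangle$ has no chain and no antichain of size $\omega_2$. Its levels then have size at most $\omega_1$, so its height is $\omega_2$ and it is Suslin.

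Let $p$ force that $\dot X$ is a subset of $\omega_2$ of size $\omega_2$. Then there are $\omega_2$ many $x$ for which some $p_x\leq p$ forces $x\in\dot X$. For each of them, use lemma 2.1 (b) to choose $\alpha_x<\omega_1$, $g_x\in\F_{\alpha_x\omega_1}$ and $\nu_x<\theta_{\alpha_x}$ such that
$$dom(p_x)\subseteq\alpha_x\quad\mbox{and}\quad g_x(\nu_x)=x.$$
There are only $\omega_1$ possible triples $\langle p_x,\alpha_x,\nu_x\rangle$. So two points $x\neq y$ have the same triple $\langle p',\alpha,\nu\rangle$. Apply lemma 4.1 to $g_x$, $g_y$ and $\nu$ to get $q$ and $r$. Their domains are disjoint from $\alpha$, so $p'\cup q$ and $p'\cup r$ are conditions below $p$. Both force $x,y\in\dot X$. The first forces that $x$ and $y$ are comparable, the second that they are incomparable. Thus $p$ forces neither that $\dot X$ is an antichain nor that it is a chain. $\Box$

\section{FS Systems Are FS Iterations}

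This section is independent of sections 3 and 4. An embedding of forcings is a map $\sigma:\P\rightarrow\Q$ that preserves order and incompatibility. A reduction of $r\in\Q$ is an $\bar r\in\P$ such that $\sigma(s)$ is compatible with $r$ for all $s\leq\bar r$. If every $r$ has one, $\sigma$ is complete. A FS iteration is an increasing sequence $\langle\R_\alpha\mid\alpha\leq\kappa\rangle$ of forcings, with unions at limits, in which all inclusions are complete embeddings. We use the classical theorem of Solovay and Tennenbaum (\cite{SoTe}; see also \cite{Jech}, chapter 16): if $\mu>\omega$ is regular and all $\R_\alpha$ with $\alpha<\kappa$ in a FS iteration satisfy the $\mu$-cc, then $\R_\kappa$ does.

Fix a simplified $(\kappa,1)$-morass. By induction on $\beta$, (P2), (P3) and (P5) show that no $\F_{\alpha\beta}$ is empty. Suppose that we have forcings $\Q_\alpha$ for $\alpha\leq\kappa$ and embeddings $\sigma_f:\Q_\alpha\rightarrow\Q_\beta$ for $f\in\F_{\alpha\beta}$, where $\sigma_f=id$ if $\alpha=\beta$. Call $\bar r\in\Q_\alpha$ a common reduction of $r\in\Q_\beta$ if it is a reduction with respect to $\sigma_f$ for every $f\in\F_{\alpha\beta}$. Assume:

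(S1) $\sigma_{h\circ g}=\sigma_h\circ\sigma_g$.

(S2) If $\beta$ is a limit, then $\Q_\beta=\bigcup\{\sigma_f[\Q_\alpha]\mid\alpha<\beta,\ f\in\F_{\alpha\beta}\}$.

(S3) Every element of $\Q_{\alpha+1}$ has a common reduction in $\Q_\alpha$.

Every FS system $\langle\P_\eta\mid\eta\leq\kappa^+\rangle$ in the sense of \cite{Irr1} gives such a structure, with $\Q_\alpha=\P_{\theta_\alpha}$ and the maps $\sigma_f$ defined there. Its axioms (FS1), (FS2) and (FS4) say that these maps are embeddings satisfying (S1) and (S2). By (FS5) and (FS6), the map $e_\alpha$ witnesses (S3).

\medskip
{\bf Lemma 5.1}

Let $\alpha\leq\beta\leq\kappa$.

(a) Every $r\in\Q_\beta$ has a common reduction in $\Q_\alpha$.

(b) If $p\in\Q_\alpha$ and $f,g\in\F_{\alpha\beta}$, then $\sigma_f(p)$ and $\sigma_g(p)$ are compatible with the same elements of $\Q_\beta$.

{\bf Proof:} For fixed $\alpha$ and $\beta$, (a) implies (b). Indeed, let $r\leq\sigma_g(p)$ have the common reduction $\bar r\in\Q_\alpha$. Then $\sigma_g(\bar r)$ is compatible with $\sigma_g(p)$, so there is an $s\leq\bar r,p$. Now $\sigma_f(s)$, and hence $\sigma_f(p)$, is compatible with $r$. By symmetry, (b) follows.

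We prove (a) by induction on $\beta$, and may assume $\alpha<\beta$. By (P2) and (S1), a common reduction of a common reduction of $r$ is a common reduction of $r$. So it suffices to find one in some $\Q_\gamma$ with $\alpha\leq\gamma<\beta$. For successor $\beta$ this is (S3). For limit $\beta$, use (S2) and (P2) to write $r=\sigma_g(\bar r)$ with $g\in\F_{\gamma\beta}$ and $\alpha\leq\gamma<\beta$. Given $s\leq\bar r$ and $f\in\F_{\gamma\beta}$, write $f=h\circ f'$ and $g=h\circ g'$ as in (P4). By (b) below $\beta$, $\sigma_{f'}(s)$ and $\sigma_{g'}(s)$ are compatible. Applying $\sigma_h$, we see that $\sigma_f(s)$ is compatible with $\sigma_g(s)\leq r$. So $\bar r$ is a common reduction of $r$. $\Box$

\medskip
{\bf Theorem 5.2}

There is a FS iteration $\langle\R_\alpha\mid\alpha\leq\kappa\rangle$ such that every $\Q_\alpha$ embeds onto $\R_\alpha$. Hence, if $\mu>\omega$ is regular and all $\Q_\alpha$ with $\alpha<\kappa$ satisfy the $\mu$-cc, then $\Q_\kappa$ does.

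{\bf Proof:} Let $\R$ be the separative quotient of $\Q_\kappa$, with quotient map $r\mapsto[r]$. Define embeddings $j_\alpha:\Q_\alpha\rightarrow\R$ by $j_\alpha(p)=[\sigma_f(p)]$, where $f\in\F_{\alpha\kappa}$. By lemma 5.1 (b), the choice of $f$ does not matter. So $j_\alpha=j_\beta\circ\sigma_g$ for all $g\in\F_{\alpha\beta}$. Hence the suborders $\R_\alpha=rng(j_\alpha)$ increase, we have unions at limits by (S2), and $\R_\kappa=\R$. Since $j_\alpha$ is an embedding, compatibility in $\R_\alpha$ is the same as in $\R$.

Finally, let $\bar r\in\Q_\alpha$ be a common reduction of $r\in\Q_\kappa$. If $j_\alpha(s)\leq j_\alpha(\bar r)$, then $s$ and $\bar r$ have a common extension, so $j_\alpha(s)$ is compatible with $[r]$. Thus $j_\alpha(\bar r)$ is a reduction of $[r]$ to $\R_\alpha$, and all inclusions are complete. The second claim now follows from the theorem of Solovay and Tennenbaum. $\Box$

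Since $\Q_\kappa=\P_{\kappa^+}$ and $\theta_\alpha<\kappa$ for $\alpha<\kappa$, this includes theorem 4.2 of \cite{Irr1}. The regularity of $\mu$ is tacit there, in the application of the $\Delta$-system lemma.

\begin{thebibliography}{99}
\bibitem{Miy} T. Miyamoto, Simplified morasses which capture the $\Delta$-systems, RIMS K\^oky\^uroku 772.
\end{thebibliography}

\end{document}
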